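\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathrm A}
\newcommand{\I}{\mathrm I}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}

\title[Single-Valued Motions of a Heavy Rigid Body]
{Single-Valued Motions of a Heavy Rigid Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorem of Kovalevskaya and Lyapunov, the motions of a heavy rigid body about a fixed point are all meromorphic in complex time only in the cases of Euler, Lagrange and Kovalevskaya. We prove the corresponding theorem for individual motions. For every other body, the Hess-Appel'rot bodies included, a motion that is meromorphic in the plane is given by elliptic functions or their degenerations. For almost every body it is a permanent rotation.
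\\{\sc MSC:}\, 70E17, 70E40, 34M05, 37J30
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the particular solutions of the heavy top that are single-valued in complex time. We show that, outside the three classical integrable cases, they involve no functions more complicated than elliptic ones.

\subsection{The Euler-Poisson Equations}
A heavy rigid body with a fixed point moves according to
\begin{equation}\label{EP}
\dot m=m\times\omega+\gamma\times r,\qquad \dot\gamma=\gamma\times\omega,\qquad \omega=\A m .
\end{equation}
We use the notation of \cite{Jo}, with the weight of the body absorbed into the vector $r\in\R^3$ of the mass center. The inertia tensor $\I=\A^{-1}$ is positive definite, with eigenvalues $I_j=1/a_j$. The standard integrals are
\begin{equation}\label{int}
\F_1=\tfrac12(m,\omega)+(r,\gamma)=h,\qquad \F_2=(\gamma,\gamma)=1,\qquad \F_3=(m,\gamma)=l .
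\end{equation}
A fourth integral exists in the cases of Euler ($r=0$), Lagrange ($a_1=a_2$, $r_1=r_2=0$) and Kovalevskaya ($a_3=2a_1=2a_2$, $r_3=0$).

Two families of bodies with distinct moments of inertia also play a special role. We speak of a {\it Hess-Appel'rot body} \cite{He,Ap} if the quadratic form of $\A$ is proportional to the scalar product on the plane $r^\perp$. Then $(m,r)=0$ is an invariant relation. On it the mass center moves as a spherical pendulum, and the rest of the motion is governed by a Riccati equation (see \cite{Go}, and \cite{Jo} for the description as a partial reduction). We speak of a {\it Grioli body} if the same condition holds for $\I$ in place of $\A$. Such a body has regular precessions \cite{Gr}.

\subsection{Single-Valued Solutions}
Kovalevskaya \cite{Ko} found her case by asking when the general solution of (\ref{EP}) is meromorphic. Appel'rot \cite{Ap} came to the Hess case while examining her argument. Lyapunov \cite{Ly} proved that every body outside the three integrable cases has {\it some} branching solution (see \cite{Go,DGJ} for the history). Branching is also behind Ziglin's theorem on the absence of a fourth meromorphic integral \cite{Zi}.

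These results leave open which solutions do {\it not} branch. Many particular solutions are known \cite{GKS}, and several of them are elliptic or trigonometric. A priori a nonintegrable body might also have an invariant surface filled by Abelian functions of genus two, or an isolated new meromorphic transcendent.

The closest earlier work that we know is by Belyaev. He described the asymptotics of solutions at their singular points \cite{Be1}, listed the entire solutions \cite{Be2}, and listed the single-valued and finite-valued solutions in the Hess case \cite{Be3}. The division of singular points into types $\alpha$ and $\beta$ used below is his.

Eremenko \cite{Er} gave a general method for showing that meromorphic solutions of an autonomous equation are elliptic or degenerate. It combines Nevanlinna theory with two hypotheses: the equation has one dominant term, and it has only finitely many Laurent solutions. For (\ref{EP}) the analogue of the first hypothesis fails for Grioli bodies and for dynamically symmetric bodies. The second can fail whenever an additional Kovalevskaya exponent is a positive integer.

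\subsection{Outline and Results of the Paper}
The results are stated in Section 2. Outside the three integrable cases, every single-valued motion is elliptic, trigonometric or rational (Theorem \ref{main}). No genericity or nonresonance condition is imposed. For almost every body the only single-valued motions are permanent rotations (Theorem \ref{generic}).

Section 3 treats poles and growth. In Section 4 we prove Theorem \ref{main} for bodies with distinct moments of inertia. An auxiliary polynomial, of the kind used in transcendental number theory, first shows that a single-valued motion satisfies an algebraic relation besides (\ref{int}). The geometry at infinity then shows that the motion cannot be Zariski dense in a surface. Dynamically symmetric bodies are treated in Section 5, and Theorem \ref{generic} is proved in Section 6.

\section{Single-Valued Motions}

\begin{definition}
A {\it motion} is a real solution of (\ref{EP}) with $(\gamma,\gamma)=1$. It is {\it single-valued} if it extends to a meromorphic function on $\C$. It {\it belongs to the class $W$} if its six components are elliptic functions with a common lattice, or rational functions of one exponential $e^{ct}$, or rational functions of $t$.
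\end{definition}

The constant solutions of (\ref{EP}) are the {\it permanent rotations} about the vertical, the states of rest included.

\begin{theorem}\label{main}
Suppose that the body does not belong to the cases of Euler, Lagrange or Kovalevskaya. Then every single-valued motion belongs to the class $W$.
\end{theorem}

The period group of a real function is stable under complex conjugation. Hence we have

\begin{corollary}
For such a body, a single-valued motion lies on an algebraic curve. It is either periodic or tends to permanent rotations as $t\to\pm\infty$.
\end{corollary}

\begin{theorem}\label{generic}
Suppose that $I_1,I_2,I_3$ and the coordinates $r_1,r_2,r_3$ of $r$ in the principal axes are algebraically independent over $\Q$, as they are for almost every body. Then the only single-valued motions are the permanent rotations.
\end{theorem}

\begin{remark}
The three exceptions in Theorem \ref{main} are necessary, since there the general motion is meromorphic and dense in a two-dimensional torus. Some condition in Theorem \ref{generic} is also necessary: pendulum motions exist whenever $r$ lies in a principal plane. We do not list the special bodies that have nonconstant motions of class $W$, and we do not treat finitely branched solutions.
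\end{remark}

\section{Poles and Growth}

From now on the body is as in Theorem \ref{main}, and $x(t)=(m(t),\gamma(t))$ is a nonconstant single-valued motion. The scalar product is extended bilinearly to $\C^3$. Recall that two orthogonal isotropic vectors are parallel, and that the eigenvalues of $v\mapsto v\times\omega$ are $0$ and $\pm\sqrt{-(\omega,\omega)}$. By rescaling $m$ and $t$ we may multiply $\A$ and $r$ by arbitrary positive constants. For a vector $v$ we write $v_\pm=v_1\pm iv_2$.

\subsection{The Closure of a Motion}
Let $X\subset\C^6$ be the Zariski closure of the motion. It is an irreducible invariant variety. We identify its function field $\C(X)$ with a field of meromorphic functions of $t$. The level set (\ref{int}) is fibered in plane conics over the complex sphere $(\gamma,\gamma)=1$, so $\dim X\le3$.

It is classical that {\it the motion belongs to $W$ if and only if $\dim X=1$}. Indeed, if $X$ is a curve, then $x$ maps $\C$ to its smooth compact model, which has genus at most one by Picard's theorem. This map omits the zeros and poles of the vector field. In genus one the map is onto, so the field is holomorphic. In genus zero it omits at most two points. The equation is then $\dot z=cz^k$ in a suitable coordinate, and single-valuedness gives $k\in\{0,1,2\}$. The converse is clear.

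Give $m$ weight $1$ and $\gamma$ weight $2$. The vector field $\xi$ of (\ref{EP}) raises weights by one. Let $X_\infty$ be the common zero set of the top weight parts of the polynomials vanishing on $X$. It is a weighted cone of pure dimension $\dim X$ with invariant components, and
$$
X_\infty\subset\N=\{\F_1=\F_2=\F_3=0\}.
$$
The quotient $(X_\infty\setminus0)/\C^*$ is the part at infinity of the closure of $X$ in weighted projective space. It supports an ample divisor, so it is connected if $\dim X\ge2$ (apply \cite[III.7.9]{Har} to the normalization).

We call a nonzero point of $\N$ at which $\xi$ vanishes an {\it equilibrium at infinity}.

\begin{lemma}\label{equil}
If the moments of inertia are distinct, equilibria at infinity can occur only for Grioli bodies. At such a point $\omega$ and $\gamma$ are nonzero parallel isotropic vectors orthogonal to $r$. If $a_1=a_2$, then at every equilibrium at infinity $\gamma=0$, $m_3=0$ and $m_+m_-=0$.
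\end{lemma}

\begin{proof}
Let $\gamma\ne0$. Then $\omega=c\gamma$, and $c\ne0$ because $\gamma\times r\neq0$. The equations of $\N$ give $(\gamma,\gamma)=(\I\gamma,\gamma)=(r,\gamma)=0$. Thus the real form $\I$ vanishes on an isotropic line of $r^\perp$, so it is scalar on $r^\perp$. If two moments are equal, this is the Lagrange case. If $\gamma=0$, then $m$ is an isotropic eigenvector of $\A$.
\end{proof}

The lemma and its proof remain valid over any extension field of $\C$.

\subsection{Valuations}
Let $|\cdot|$ be a Krull valuation of $\C(X)$, trivial on $\C$ and written multiplicatively. We say that it has {\it speed} $\Lambda\ge1$ if $|\dot g|\le\Lambda|g|$ for all $g\in\C(X)$. For example, the order at a point $t_0\in\C$ gives a valuation of speed $\Lambda=|t-t_0|^{-1}>1$. Put
$$
\|x\|=\max_j\max(|m_j|,|\gamma_j|^{1/2}).
$$

Suppose that $\|x\|>\Lambda$. Choose $\varrho$ with $|\varrho|=\|x\|$, in a quadratic extension if necessary. The residue of $(m/\varrho,\gamma/\varrho^2)$ is a nonzero point of $X_\infty$. The value of $\xi$ there is the residue of $(\dot m/\varrho^2,\dot\gamma/\varrho^3)$, which is zero. Hence
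\begin{equation}\label{lead}
\|x\|>\Lambda\ \Longrightarrow\ \text{the leading part of $x$ is an equilibrium at infinity in $X_\infty$.}
\end{equation}

We use the first main theorem of Nevanlinna theory and the lemma on the logarithmic derivative \cite{Hay}. Write $T(R,g)=\mathfrak m(R,g)+N(R,g)$ for the characteristic, and let $T(R)$ be the sum of the characteristics of the components of $x$. The symbol $S(R)$ stands for a quantity that is $O(\log R+\log T(R))$ outside a set of finite measure. We call $g\in\C(X)$ {\it tame} if $\mathfrak m(R,g)=S(R)$. The following is a form of Clunie's lemma.

\begin{lemma}\label{tame}
If $|g|\le1$ for all valuations of speed $1$, then $g$ is tame. In particular, if $X_\infty$ contains no equilibrium at infinity, then all polynomials in $x$ are tame.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the $\C$-algebra generated by all $\dot u/u$ with $u\in\C(X)^*$. Its elements are tame by the lemma on the logarithmic derivative. The valuation rings containing $\mathcal R$ are those of speed $1$, and their intersection is the integral closure of $\mathcal R$ \cite[5.22]{AM}. So $g$ is a root of a monic polynomial with tame coefficients, and hence is tame. The last statement follows from (\ref{lead}).
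\end{proof}

The next criterion extends the periodicity argument of \cite{Er}. Call a set of poles {\it rigid} if only finitely many different Laurent series of $x$ occur at them.

\begin{lemma}\label{crit}
Suppose that the orders of the poles of $x$ are bounded. Let $G,P\in\C[X]$ be nonzero, and let $P$, $G$ and the components of $G^2x$ be tame. If $P$ vanishes at all poles of $x$ outside a rigid set, then $x$ belongs to $W$.
\end{lemma}

Except for Grioli bodies, we shall take $G=1$.

\begin{proof}
Let $N_0(R)$ be the integrated counting function of the rigid set, and $N_1(R)$ that of the other poles. Since $x=G^2x/G^2$, we have $T=O(N_0+N_1)+S$. Also
$$
N_1(R)\le T(R,P)+O(1)=O(N_0(R))+S(R).
$$
Therefore $T(R)=O(N_0(R)+\log R)$ outside a set of finite measure.

Two poles with the same Laurent series differ by a period. So the rigid set lies in finitely many cosets of the period group $\Pi$ of $x$. If $\Pi$ has rank two, $x$ is elliptic. If $\Pi=0$, then $T(R)=O(\log R)$ along a sequence, and $x$ is rational. If $\Pi=(2\pi i/c)\mathbb Z$, then $T(R)=O(R)$ along a sequence. A nonconstant component then takes every value, including $\infty$, finitely often in a period strip. By Picard's theorem it is rational in $e^{ct}$.
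\end{proof}

\subsection{Balances}
We place the pole under consideration at $t=0$, and call it {\it ordinary} if $m=O(t^{-1})$ and $\gamma=O(t^{-2})$. By (\ref{lead}), all poles are ordinary if there are no equilibria at infinity. At an ordinary pole write
$$
m=m^0t^{-1}+\cdots,\qquad \gamma=\gamma^0t^{-2}+\cdots,\qquad \omega^0=\A m^0 .
$$
Here $m^0\ne0$, because the equation for $\gamma$ is linear. The point $(m^0,\gamma^0)\in X_\infty$ is a {\it balance}, that is, a nonzero solution of
\begin{equation}\label{bal}
m^0\times\omega^0+\gamma^0\times r=-m^0,\qquad \gamma^0\times\omega^0=-2\gamma^0 .
\end{equation}
A balance has {\it type $\alpha$} if $\gamma^0=0$, and {\it type $\beta$} otherwise. All balances lie in $\N$.

\begin{lemma}\label{alpha}
At a pole of type $\alpha$ we have $(r,m^0)=0$, and the body is a Hess-Appel'rot body.
\end{lemma}

\begin{proof}
The map $v\mapsto v\times\omega^0$ has the simple eigenvalues $-1,0,1$. The first two have the eigenvectors $m^0$ and $\omega^0$. So the residue of $\gamma$ is $sm^0$ for some $s$. The holomorphic function $g=\gamma-sm$ satisfies $\dot g=g\times\omega-s\gamma\times r$, whence $g(0)\times\omega^0=s^2m^0\times r$. The scalar product with $\omega^0$ gives $s^2(r,m^0)=0$.

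If $(r,m^0)\ne0$, then $s=0$ and $\gamma(0)=c\omega^0$, with $c\ne0$ because $\F_2=1$. The derivative $2(m,\gamma\times r)$ of $(m,m)$ then has the residue $-2c(r,m^0)\ne0$, which is impossible.

Thus $m^0$ is an isotropic vector in $r^\perp$ with $(\A m^0,m^0)=0$, and the form of $\A$ is scalar on $r^\perp$. If two moments were equal, $m^0$ would be an eigenvector of $\A$, contrary to (\ref{bal}).
\end{proof}

The description of type $\beta$ goes back to \cite{Ko}. Here $(\omega^0,\omega^0)=-4$, and $\omega^0,\gamma^0$ span the plane orthogonal to $\gamma^0$. Hence $m^0=\kappa\omega^0+c\gamma^0$ for some $\kappa,c$, and the first equation (\ref{bal}) reads $\gamma^0\times r=c\gamma^0-\kappa\omega^0$. Taking scalar products with $\omega^0$ and $r$, we get
\begin{equation}\label{beta1}
(r,\gamma^0)=2\kappa,\qquad (r,(\I-2\kappa)\omega^0)=0 .
\end{equation}
The vector $(\I-\kappa)\omega^0=c\gamma^0$ is isotropic and orthogonal to $\omega^0$. Evaluating the product $((\I-I_j)\omega^0,(\I-I_k)\omega^0)$ in the principal axes, we obtain
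\begin{equation}\label{beta2}
(I_n-I_j)(I_n-I_k)(\omega^0_n)^2=-4(\kappa-I_j)(\kappa-I_k),\qquad\{n,j,k\}=\{1,2,3\}.
\end{equation}
The balance is determined by $\omega^0$. Indeed, (\ref{bal}) fixes both the isotropic line containing $\gamma^0$ and the vector $\gamma^0\times r$.

Let $\mathrm g$ be the diagonal matrix of weights, and let $K=d\xi+\mathrm g$ be the Kovalevskaya matrix at the balance.

\begin{lemma}\label{laurent}
At a balance of type $\beta$ the eigenvalues of $K$ are $-1,2,3,4,\lambda,1-\lambda$, where $\sigma=\lambda(\lambda-1)$ is given by
\begin{equation}\label{sigma}
\sigma=8-6\kappa\tr\A+4\kappa^2(a_1a_2+a_2a_3+a_3a_1)-(\A r,\gamma^0).
\end{equation}
Consider the Laurent solutions $t^{-\mathrm g}\sum_{j\ge0}c_jt^j$ on the level set {\rm(\ref{int})} that have this balance as $c_0$. If $\lambda\notin\mathbb Z$, there is at most one. In any case they lie in a family in which each $c_j$ is a polynomial of degree at most $j$ in one parameter $p$.
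\end{lemma}

We call the balance {\it resonant} if $\lambda\in\mathbb Z$.

\begin{proof}
The differential at $c_0$ of a homogeneous integral of weight $d$ satisfies $d\F\circ K=d\cdot d\F$ \cite{Yo}. The differentials of $\F_1,\F_3,\F_2$ are nonzero and belong to the eigenvalues $2,3,4$. Their common kernel $E$ is three-dimensional and $K$-invariant. It contains the eigenvector $\mathrm gc_0$ with eigenvalue $-1$. Since $\tr K=9$, the other two eigenvalues on $E$ have sum $1$.

The differential equations express $(j-K)c_j$, and the relations (\ref{int}) express the numbers $d\F_k(c_j)$, as polynomials in $c_1,\dots,c_{j-1}$. In each monomial the indices have sum at most $j$. These data determine $c_j$ unless $j$ is an eigenvalue of $K|_E$. At most one positive integer $j$ is such an eigenvalue, and it is simple. We take for $p$ a suitable coordinate of that $c_j$ and use induction.

Finally, $\tr K^2=31+2\sigma$. Let $M$ be the differential of $m\mapsto m\times\A m$ at $m^0$. The block form of $K$ gives
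$$
\tr K^2=23+\tr M^2+2(r,\gamma^0)\tr\A-2(\A r,\gamma^0),
$$
and (\ref{beta2}) gives $\tr M^2=8\sum_{j<k}(1-\kappa a_j)(1-\kappa a_k)$. This proves (\ref{sigma}).
\end{proof}

\section{Bodies with Distinct Moments of Inertia}

In this section $I_1,I_2,I_3$ are distinct. The equations (\ref{beta2}) define a curve $\Gamma$ in the space of pairs $(\kappa,\omega^0)$. It has two irreducible components, exchanged by $\omega^0\mapsto-\omega^0$. On each of them $\omega_1^0,\omega_2^0,\omega_3^0$ are linearly independent over $\C(\kappa)$. Since $r\ne0$, the second equation (\ref{beta1}) shows that {\it there are finitely many balances of type $\beta$}.

For a Hess-Appel'rot body we use a frame and a scale in which
\begin{equation}\label{hess}
r=e_3,\qquad \A=\begin{pmatrix}1&0&b\\0&1&0\\b&0&d\end{pmatrix},\quad b\neq 0,\qquad\text{so that}\quad \dot m_3=-bm_2m_3 .
\end{equation}
Inverting $\A$ shows that this is not a Grioli body. At a balance of type $\alpha$ with $m_3^0=0$, equation (\ref{bal}) gives
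\begin{equation}\label{hessalpha}
m_2^0=-1/b .
\end{equation}
By Lemma \ref{alpha} and (\ref{hess}), $m_3$ therefore vanishes at every pole of type $\alpha$.

\subsection{Grioli Bodies}
Choose a frame and a scale in which
$$
r=e_3,\qquad \I=\begin{pmatrix}1&0&B\\0&1&0\\B&0&C\end{pmatrix},\qquad B\ne0,\quad C>0,
$$
and put $G=(1+C)\omega_3^2-2h$.

\begin{lemma}\label{grioli}
For a Grioli body all poles are ordinary. If $Q$ is a polynomial of weight at most $n$, then $G^nQ$ is tame.
\end{lemma}

\begin{proof}
Take a valuation of speed $\Lambda$ with $\|x\|>\Lambda$, and put $U=\omega_+$, $w=\omega_3$. Lemma \ref{equil} leaves two cases, which differ by the sign of $i$. So we may assume that
$$
|U|=\|x\|,\qquad |\omega_-|,|w|<|U|,\qquad|\gamma_+|=|U|^2 .
$$
We have $m_\pm=\omega_\pm+Bw$, $m_3=\frac B2(U+\omega_-)+Cw$, and
\begin{gather*}
\dot m_3=Bw\omega_2,\qquad \dot m_\pm=\mp i(m_\pm w-m_3\omega_\pm+\gamma_\pm),\qquad \dot\gamma_+=i(\gamma_3U-\gamma_+w),\\
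2h=U\omega_-+B(U+\omega_-)w+Cw^2+2\gamma_3 .
\end{gather*}
The symbol $O$ below refers to the valuation.

The equation for $m_3$ gives $w=O(\Lambda)$, and that for $\gamma_+$ gives $\gamma_3=O(\Lambda U)$. Then $\F_2=1$ gives $\gamma_-=O(\Lambda^2)$, and the energy gives $\omega_-=O(\Lambda)$. Now the equation for $m_-$ shows that $k=U\omega_-=O(\Lambda^2)$. Using in turn the equations for $m_3$ and $m_+$ and the integrals $\F_1$ and $\F_2$, we find
\begin{align*}
\dot U&=-iwU+O(\Lambda^2),\\
\gamma_+&=\tfrac B2U^2+CwU+O(\Lambda^2),\\
\gamma_3&=-\tfrac B2wU+h-\tfrac12(k+Cw^2)+O(\Lambda^3/U),\\
\gamma_-&=-\tfrac B2w^2+O(\Lambda^3/U).
\end{align*}
Substitute these into $2l=m_+\gamma_-+m_-\gamma_++2m_3\gamma_3$. The terms $wU^2$ and $kU$ cancel, and we are left with $2l=-\frac B2UG+O(\Lambda^3)$. Thus
$$
|G|\le\Lambda^3/\|x\| .
$$

For $\Lambda=1$, this and Lemma \ref{tame} prove the second statement. At a pole that is not ordinary, we would get $|w|<\Lambda$ and hence $|\dot U/U|<\Lambda$. This is false, because $U$ has a pole there.
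\end{proof}

\subsection{An Additional Algebraic Relation}

\begin{lemma}\label{three}
We have $\dim X\le2$.
\end{lemma}

\begin{proof}
Suppose that $\dim X=3$. The fiber of the level set (\ref{int}) over $\gamma$ is a nondegenerate conic in the plane $(m,\gamma)=l$, unless $2(h-(r,\gamma))(\I\gamma,\gamma)=l^2$. So $X$ contains the general fiber, and no nonzero linear form in $m$ is constant on $X$. Put $H=G$ for a Grioli body, $H=m_3$ for a Hess-Appel'rot body, and $H=1$ otherwise. Then $H\ne0$ in $\C[X]$.

Choose three coordinates that are algebraically independent on $X$. Let $Q$ be a polynomial in them of weight at most $n$, and let $P=H^{n+1}Q$. The weight of $P$ is at most $3n+2$. For each balance of type $\beta$, substitute the family of Lemma \ref{laurent} into $P$. Require the coefficients of all nonpositive powers of $t$ to vanish identically in $p$.

These are $O(n^2)$ linear conditions on $Q$, while the number of coefficients of $Q$ grows like $n^3$. For large $n$ there is a solution $Q\ne0$. Then $P\ne0$ in $\C[X]$, and $P$ vanishes at all poles of type $\beta$. Poles of type $\alpha$ occur only when $H=m_3$, and the factor $m_3^{n+1}$ makes $P$ vanish at them too. By Lemmas \ref{tame} and \ref{grioli}, Lemma \ref{crit} applies with an empty rigid set. It gives $\dim X=1$, a contradiction.
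\end{proof}

\subsection{Invariant Surfaces at Infinity}

\begin{lemma}\label{meets}
If $\dim X=2$, then $X_\infty$ contains a point $(m,0)$ with $m\ne0$.
\end{lemma}

\begin{proof}
Otherwise $|m|\le \mathrm{const}\cdot(1+|\gamma|)^{1/2}$ on $X$, where now $|\cdot|$ is the Hermitian norm. Take $(m^*,\gamma^*)\in X$ and an isotropic vector $e\ne0$ orthogonal to $\gamma^*$. The line $\gamma=\gamma^*+se$ is a divisor on the complex sphere. So its preimage in $X$ contains an irreducible curve through $(m^*,\gamma^*)$. On this curve
$$
s\,(m,e)=l-(m,\gamma^*),
$$
and $s\to\infty$ at infinity. The regular function $(m,e)$ therefore tends to zero at infinity, and so it vanishes on the curve.

Thus $m^*$ is orthogonal to both isotropic lines of the plane orthogonal to $\gamma^*$. It follows that $m=l\gamma$ on $X$. Then $\frac12l^2(\A\gamma,\gamma)+(r,\gamma)=h$ on the whole sphere, which contradicts $r\ne0$.
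\end{proof}

\begin{lemma}\label{cone}
Let $Z\subset\N$ be an irreducible invariant weighted cone of dimension two, not contained in $\{\gamma=0\}$.

{\rm(i)} If the body is not a Hess-Appel'rot body, then $\gamma\ne0$ on $Z\setminus0$.

{\rm(ii)} For a Hess-Appel'rot body, $m_3=0$ on $Z$.
\end{lemma}

\begin{proof}
In this proof a dot denotes the derivation $\xi$ of $\C(Z)$. Suppose that $Z$ contains a point $(m^0,0)\ne0$. There $\xi$ is parallel to the generator of the weighted scaling. Otherwise the two flows would sweep out an open piece of $Z$ inside $\{\gamma=0\}$. The point is not an equilibrium, so after rescaling it is a balance of type $\alpha$.

Choose a linear form $\ell$ with $\ell(m^0)=1$, and put $\tau=1/\ell(m)$. Let $u$ be a local parameter on a branch of the curve $(Z\setminus0)/\C^*$ at this point. Then
$$
\dot\tau=1+O(u),\qquad \gamma=\tau^{-2}u^k(\gamma^*+O(u)),\qquad k>0,\quad\gamma^*\ne0 .
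$$
The vector $\gamma^*$ is isotropic and orthogonal to $m^0$. So it is parallel to $m^0$, and $\gamma^*\times\omega^0=-\gamma^*$. The equation $\dot\gamma=\gamma\times\omega$ now gives $\tau\dot u/u=1/k+O(u)$. Consequently, if $g\ne0$ is homogeneous of weight $j$ and has order $n$ in $u$, then
\begin{equation}\label{order}
\tau\dot g/g=n/k-j+O(u).
\end{equation}

Put $\nu=(m,m)$ and $q=(r,\gamma)$. We have $\dot\nu=2(m,\gamma\times r)$, and the Gram determinant of $m,\gamma,r$ gives
$$
\dot\nu^2=-4\nu q^2\quad\text{on }\N .
$$
Suppose that $(r,m^0)\ne0$, so that $q$ has order $k$. If $\nu\equiv0$ on $Z$, then $m\times\gamma\equiv0$. Differentiation gives $(\gamma\times r)\times\gamma=-q\gamma\equiv0$, which is false. So $\nu$ has a finite order $n$, and $(\dot\nu/\nu)^2=-4q^2/\nu$. The right side has order zero exactly when $n=2k$. By (\ref{order}), the left side has order zero exactly when $n\ne2k$. This contradiction shows that $(r,m^0)=0$. As in Lemma \ref{alpha}, the body is then a Hess-Appel'rot body, which proves (i).

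For (ii), suppose that $m_3\not\equiv0$ on $Z$. By (\ref{hess}), (\ref{hessalpha}) and (\ref{order}), $m_3$ has order $2k$ on every branch of the above kind.

Identify $\C^3$ with the space of binary quadratic forms, so that the isotropic vectors are the squares of linear forms. A vector is orthogonal to $\psi^2\ne0$ exactly when it is divisible by $\psi$. At the points of $Z$ with $\gamma\ne0$ we can thus write $\gamma=\psi^2$ and $m=\psi\chi$. For a suitable constant multiple $v$ of $\chi^2$,
$$
m\otimes m=\gamma\otimes v+v\otimes\gamma-(\gamma,v)\,\mathrm{Id},
$$
since both sides are symmetric and annihilate $\psi^2$ and $\chi^2$, and the constant is fixed by the trace. Therefore
$$
0=\F_1=(L,\gamma),\qquad L=r+(\A-\tfrac12\tr\A)v .
$$
So $L=\psi\eta$ for a linear form $\eta$. The forms $\psi,\chi,\eta$ have weights $1,0,-1$ and are defined up to a common sign.

The vector $(m_3\eta)^2$ is a rational function of weight zero, regular where $\gamma\ne0$. On a branch where $\gamma$ vanishes we have, with $\tau=1$,
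$$
\chi=O(u^{-k/2}),\qquad L=O(u^{-k}),\qquad\eta=O(u^{-3k/2}),\qquad (m_3\eta)^2=O(u^k).
$$
So $(m_3\eta)^2$ is bounded on a complete curve and is constant. The constant is zero, because $m_3$ vanishes somewhere on $Z\setminus0$. Hence $L=0$, that is, $(\A-\frac12\tr\A)v=-r$.

If this matrix is invertible, then $v$ is real, nonzero and isotropic, which is impossible. Otherwise $\frac12\tr\A$ is the largest eigenvalue of $\A$, and its eigenvector lies in $r^\perp$. The form of $\A$ is scalar on $r^\perp$, so this eigenvalue is double. This is again a contradiction.
\end{proof}

\subsection{Motions on the Hess Manifold}
Compare the following lemma with \cite{Be3}.

\begin{lemma}\label{hessmanifold}
If the body is a Hess-Appel'rot body and $m_3\equiv0$, then $\dim X=1$.
\end{lemma}

\begin{proof}
Put $\nu=m_+m_-=2(h-\gamma_3)$. This is not identically zero, as the motion is real and nonconstant. We have $\gamma_\pm m_\mp=l\mp i\dot\gamma_3$. So $x$ is a rational function of $\gamma_3,\dot\gamma_3,m_+$, and
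\begin{gather}
\dot\gamma_3^2=2(h-\gamma_3)(1-\gamma_3^2)-l^2,\label{pend}\\
\dot m_+=-\frac{ib}2(m_+^2+\nu)+\frac{\dot\nu/2-il}{\nu}\,m_+ .\label{ric}
\end{gather}
If $\gamma_3$ is constant, we are done. Otherwise it is an affine function of a possibly degenerate $\wp$-function. At each of its poles $\nu\sim-4t^{-2}$. Then (\ref{ric}) forces $m_+\sim\pm2/t$, and so $m_2\sim\mp2i/t$.

Let $l=0$. Then $g=m_1^2/\nu$ satisfies $\dot g=2bm_2g$. The residue of $2bm_2$ is not real, so $g\equiv0$. Hence $m_+^2=-\nu$ and $\dim X=1$.

Let $l\ne0$. The cubic in (\ref{pend}) is negative at $\pm1$. It is positive at some point of $(-1,1)$, since the motion is real. So its roots are distinct and $\gamma_3$ is elliptic. The translates of $m_+$ by the periods of $\gamma_3$ all solve (\ref{ric}). If two different ones had the same residue at a given pole of $\gamma_3$, the logarithmic derivative of their difference would have the nonreal residue $-1\mp2ib$. Hence there are at most two different translates, and $m_+$ is elliptic on a sublattice.
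\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for distinct moments of inertia]
By Lemma \ref{three}, it remains to exclude $\dim X=2$.

Suppose first that the body is not a Hess-Appel'rot body. By Lemmas \ref{meets} and \ref{cone}, some component of $X_\infty$ lies in $\{\gamma=0\}$, and any component not lying there meets $\{\gamma=0\}$ only at the origin. By connectedness, $X_\infty\subset\{\gamma=0\}$. So $X_\infty$ contains neither an equilibrium at infinity nor a balance of type $\beta$. By Lemmas \ref{tame} and \ref{alpha}, $x$ is tame and has no poles. Lemma \ref{crit} with $G=P=1$ gives $\dim X=1$.

For a Hess-Appel'rot body all polynomials are tame, and by Lemma \ref{hessmanifold} we may assume that $m_3\not\equiv0$. Lemmas \ref{alpha} and \ref{cone} give $m_3^0=0$ at every pole. Moreover $m_2^0\ne0$. For type $\alpha$ this is (\ref{hessalpha}). For type $\beta$, if $m^0$ were parallel to $e_1$, then (\ref{beta1}) would give $\kappa=0$, and $m^0=c\gamma^0$ would be isotropic. By (\ref{hess}), the function $m_3$ vanishes at every pole of $x$. Lemma \ref{crit} with $P=m_3$ gives $\dim X=1$.
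\end{proof}

\section{Dynamically Symmetric Bodies}

We may now take $\A=\diag(1,1,a)$ and $r=(1,0,s)$, where $a\ne1$ and $(a,s)\ne(2,0)$. Put $w=m_3$ and $z=\gamma_3$. The equations become
\begin{equation}\label{sym}
\begin{aligned}
\dot m_\pm&=\pm i\big((1-a)wm_\pm+z-s\gamma_\pm\big),&\qquad \dot w&=\tfrac i2(\gamma_+-\gamma_-),\\
\dot\gamma_\pm&=\pm i(zm_\pm-aw\gamma_\pm),&\qquad \dot z&=\tfrac i2(\gamma_+m_--\gamma_-m_+).
\end{aligned}
\end{equation}
Together with (\ref{int}) they give
\begin{equation}\label{symint}
\begin{gathered}
m_+m_-+aw^2+\gamma_++\gamma_-+2sz=2h,\\
\gamma_+\gamma_-+z^2=1,\qquad \gamma_\pm m_\mp=l-wz\mp i\dot z .
\end{gathered}
\end{equation}
Everything is unchanged if we exchange the indices $\pm$ and the sign of $i$. We treat one case from each such pair.

\subsection{Poles of Higher Order}
Put $\zeta=(a+2)/(a-1)$. Note that $\zeta\ne0,1$.

\begin{lemma}\label{triple}
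All polynomials in $x$ are tame. At a pole that is not ordinary, one of $m_\pm$ has order three, $z$ is holomorphic, and $z^2=\zeta$. Such poles have finitely many possible leading terms. They form a rigid set unless $3\zeta=\lambda(\lambda-1)$ for an integer $\lambda$.
\end{lemma}

\begin{proof}
Take a valuation of speed $\Lambda$ with $\|x\|>\Lambda$. By Lemma \ref{equil} we may assume that $|m_+|>\Lambda_1$, where $\Lambda_1=\max(\Lambda,|w|)$. The equation for $\gamma_+$ and (\ref{symint}) give
$$
|z|\le\Lambda_1|\gamma_+|/|m_+|,\qquad |\gamma_-|\le\max(1,\Lambda_1|z|)/|m_+| .
$$
Since $\gamma_+\gamma_-+z^2=1$, we get $|\gamma_+|>1$ and $|z|,|\gamma_-|<|\gamma_+|$. Hence
$$
|\gamma_+|=|\dot w|\le\Lambda|w|<|wm_+|,
$$
and the equation for $m_+$ gives $|w|=|\dot m_+/m_+|\le\Lambda$. So $\Lambda_1=\Lambda$ and $|\gamma_+|\le\Lambda^2$. Using $\F_2=1$ once more, we get
$$
1\le\max\big(\Lambda^2/|m_+|,\ \Lambda^6/|m_+|^2\big),\qquad\text{whence}\quad |m_+|\le\Lambda^3 .
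$$
For $\Lambda=1$ this is a contradiction. By Lemma \ref{tame}, all polynomials are tame.

At a pole that is not ordinary, $m_+$ thus has order $k=2$ or $3$. Put $\theta=k/(a-1)$. The equations for $m_+$, $w$ and $\gamma_+$ give in turn
$$
iw\sim\theta/t,\qquad\gamma_+\sim2\theta/t^2,\qquad izm_+/\gamma_+\sim(a\theta-2)/t ,
$$
where $a\theta-2=\theta+k-2\ne0$. So $z\sim z^0t^{k-3}$ with $z^0\ne0$. The last identity (\ref{symint}) gives
$$
m_+m_-=(a\theta-2)(\theta+3-k)t^{-2}+O(t^{-1}).
$$
The coefficient of $t^{-2}$ in the energy relation is now $(a\theta-2)(3-k)$. Hence $k=3$ and $a\theta-2=\theta+1=\zeta$. The same identity gives $\gamma_+\gamma_-\to-\theta(z^0)^2/\zeta$, so that $(z^0)^2=\zeta$. All leading coefficients are determined by $z^0$.

Now repeat the proof of Lemma \ref{laurent}, giving $m_+,m_-,w,\gamma_+,\gamma_-,z$ the weights $3,-1,1,2,-2,0$. The matrix $K$ and the differentials of the integrals are formed from the top weight parts. Terms of lower weight enter only the right sides of the recursion. The three integrals have weights $2,0,1$, and $\tr K=3$. So the eigenvalues on $E$ are again $-1,\lambda,1-\lambda$, and $\tr K^2=7+2\lambda(\lambda-1)$.

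The diagonal of $K$ is $(0,2,1,-\zeta,\zeta,0)$. The only nonzero products $K_{ij}K_{ji}$ with $i\ne j$ are $a\theta$ for the pair $(w,\gamma_+)$, $\theta$ for $(m_-,z)$, and $-\zeta\theta/2$ for each of $(\gamma_\pm,z)$. Hence $\tr K^2=7+6\zeta$, and $\lambda(\lambda-1)=3\zeta$.
\end{proof}

\subsection{Ordinary Poles}
By Lemma \ref{alpha} these have type $\beta$. By (\ref{beta2}), either $\kappa=1$ and $\omega_3^0=0$, or $\kappa=1/a$ and $\omega_3^0=\pm2i$.

In the first case (\ref{beta1}) gives $\omega^0=\pm2ie_2$. We call these the {\it pendulum poles}. For them $\gamma^0=2(1,0,\mp i)/(1\mp is)$, and (\ref{sigma}) gives
\begin{equation}\label{sigmaP}
\sigma=\frac{2(a-1)}{1\mp is}.
\end{equation}

In the second case we speak of {\it axial poles}. Here $\omega^0_+\omega^0_-=0$, and (\ref{beta1}) reads $(a-2)\omega_1^0=s\omega_3^0$. Since the Kovalevskaya case is excluded, $a\ne2$ and there are finitely many such balances. If $s=0$, then (\ref{sigma}) gives the exponents $2/a-1$ and $2-2/a$.

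\begin{lemma}\label{axial}
The function $z$ vanishes at the axial poles.
\end{lemma}

\begin{proof}
The vector $(\I-\kappa)\omega^0=c\gamma^0$ is a nonzero multiple of $(\omega^0_1,\omega^0_2,0)$, and $\gamma^0\perp\omega^0$. Hence $\gamma^0_3=0$, whether or not $c$ vanishes. So $z=O(1/t)$, and we may assume that $\gamma_+^0\ne0$. Then $iw\sim2/(at)$ and $\gamma_-=(1-z^2)/\gamma_+=O(1)$.

Consider the identity $\gamma_-m_+=l-wz+i\dot z$. Since $a\ne2$, its terms in $t^{-2}$ show that $z$ is holomorphic. Then $\gamma_-=O(t^2)$, and its terms in $t^{-1}$ show that $z(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for symmetric bodies]
(a) Suppose that the pendulum poles form a rigid set, possibly empty. By Lemmas \ref{triple} and \ref{axial}, $P=z(z^2-\zeta)$ vanishes at all other poles. If $P\not\equiv0$, Lemma \ref{crit} applies. Otherwise $z$ is a constant with $z^2\ne1$. Then (\ref{symint}) expresses $x$ rationally through $w$ and $\gamma_+$, and the energy is a nontrivial relation between these two. So $\dim X=1$.

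If (a) does not apply, a pendulum balance is resonant. By (\ref{sigmaP}), $s=0$ and $a=1+\lambda(\lambda-1)/2$ with $\lambda\in\mathbb Z$. As $a=1$ and $a=2$ are excluded, $a\ge4$. The axial balances are then nonresonant.

(b) Let $s=0$ and $a>4$. Then $3<3\zeta<6$, so all poles other than the pendulum poles form a rigid set. At a pendulum pole $w$ is holomorphic. It vanishes there, because $\dot m_1=(a-1)m_2w$ has no residue. If $w\not\equiv0$, apply Lemma \ref{crit} with $P=w$. If $w\equiv0$, then $\gamma_2\equiv0$ and $m_1$ is constant. The integrals $\F_1,\F_2$ then confine $(m_2,\gamma_1,\gamma_3)$ to a curve.

(c) Let $s=0$ and $a=4$, which is the Goryachev-Chaplygin body \cite{Go}. Here
$$
\F_4=w(m_1^2+m_2^2)-m_1z\qquad\text{satisfies}\qquad\dot\F_4=-lm_2 .
$$
If $l\ne0$, then $m_2$ has no residues. So there are no pendulum poles, and we are in case (a).

If $l=0$, then $\F_4$ is constant along the motion. At the pendulum poles and at the triple poles, the eigenvalues of $K|_E$ are $-1,3,-2$. The function $\F_4$ has top weight $3$ in both gradings. The differential of its top part is not a combination of those of the three integrals. At a pendulum pole, only $d\F_3$ among the three involves $d\gamma_2$ or $dw$, and it involves $d\gamma_2$, whereas $d\F_4$ involves $dw$ and not $d\gamma_2$. At a triple pole the top part is $m_+(wm_--z/2)$. Its differential is $m_+(w\,dm_-+m_-\,dw-\frac12dz)$ with $dm_+$, $d\gamma_+$, $d\gamma_-$ absent, because $wm_-=z/2$ at the balance. The minor of the three integrals in these three variables is a nonzero multiple of
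$$
m_-(\gamma_+m_--\gamma_-m_+)-\gamma_+\gamma_-=-\gamma_+\gamma_-\ne0 ,
$$
where all values are taken at the balance, at which $\gamma_+m_-=\gamma_-m_+$.

So in both cases $d\F_4$ is nonzero on $E$. From $\xi\F_4=-m_2\F_3$ it follows that $d\F_4\circ K=3\,d\F_4$ on $E$. Since the eigenvalue $3$ is simple on $E$, the form $d\F_4$ does not vanish on its eigenvector. Thus the value of $\F_4$ fixes the one free coefficient of the Laurent series. All poles form a rigid set, and Lemma \ref{crit} applies with $P=1$.
\end{proof}

\section{Generic Bodies}

In this section we work in the principal axes, and all balances are of type $\beta$. We call a body {\it generic} if it satisfies the hypothesis of Theorem \ref{generic}. Such a body has distinct moments of inertia and is neither a Hess-Appel'rot nor a Grioli body.

\begin{lemma}\label{galois}
{\rm(i)} If both $\omega^0$ and $-\omega^0$ belong to balances, then $\omega^0$ is an eigenvector of $\I$ orthogonal to $r$.

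{\rm(ii)} For a generic body, the automorphisms of $\C$ fixing $\I$ and $r$ permute the balances transitively.
\end{lemma}

\begin{proof}
(i) The two balances have the same $\kappa=-\frac14(m^0,\omega^0)$. The vector $v=(\I-\kappa)\omega^0$ satisfies both $v\times\omega^0=-2v$ and $v\times\omega^0=2v$. So $v=0$, and (\ref{beta1}) gives $(r,\omega^0)=0$.

(ii) Consider the pairs consisting of a point of one component of $\Gamma$ and a vector $r$ orthogonal to $(\I-2\kappa)\omega^0$. They form a vector bundle over an irreducible curve, defined over the algebraic closure of $\Q(I_1,I_2,I_3)$. So its points over a generic $r$ are all conjugate. This gives transitivity on the pairs $\pm\omega^0$. By (i), at most one member of each pair belongs to a balance.
\end{proof}

\subsection{A Reference Body}
If $r=e_1$, then (\ref{beta1}) and (\ref{beta2}) leave three kinds of balances. By (\ref{sigma}) they have
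\begin{align*}
&\kappa=I_1/2, &&\sigma=(2-a_2/a_1)(2-a_3/a_1),\\
&\kappa=I_2,\quad\omega^0=\pm2ie_2, &&\sigma=2(1-a_3/a_2)(1-2a_1/a_2),\\
&\kappa=I_3,\quad\omega^0=\pm2ie_3, &&\sigma=2(1-a_2/a_3)(1-2a_1/a_3).
\end{align*}
The two balances of the second kind exist for every $r\perp e_2$. For $r=e_1$ they have $\gamma^0=(2I_2,0,-m_2^0)$.

Our reference body is $\A=\diag(3,2,5)$, $r=e_1$. For it the three values of $\sigma$ are $4/9$, $6$ and $-6/25$. So $K$, which is the Jacobian matrix of (\ref{bal}), is invertible at each balance. The balances therefore extend to holomorphic algebraic functions of $(\A,r)$ on a neighborhood $\mathcal U$ of the reference body.

If $\mathcal U$ is small, these are all the balances of the bodies in $\mathcal U$. Indeed, an unbounded sequence of balances would produce an equilibrium at infinity of the reference body, and a finite limit has type $\beta$ since $(\omega^0,\omega^0)=-4$. Denote by $\beta_\pm$ the two branches of the second kind.

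Any generic body is carried to a generic body in $\mathcal U$ by an automorphism of $\C$. An algebraic relation over $\overline\Q$ that holds at a generic point of $\mathcal U$ holds on all of $\mathcal U$. Since $\sigma$ is nonconstant on $\beta_+$, Lemma \ref{galois} shows that no balance of a generic body is resonant.

\subsection{Residues}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $x$ be a nonconstant single-valued motion of a generic body, with period group $\Pi$. By Theorem \ref{main} it belongs to $W$. If it is not elliptic, the orders at $e^{ct}=0,\infty$, or at $t=\infty$, are valuations of speed $1$. By (\ref{lead}), $x$ has finite limits there, and these are zeros of $\xi$. So in all cases $x$ has poles. By Lemma \ref{laurent}, the poles modulo $\Pi$ correspond bijectively to a nonempty set $J$ of balances.

At each pole $c_1=0$, so homogeneous polynomials of weight two have no residues. Also $c_3=lv$, where $v$ is defined by $Kv=3v$ and $d\F_3(v)=1$. If $l=0$, uniqueness of the Laurent series shows that $m$ is odd and $\gamma$ is even about each pole. Twice the difference of any two poles is then a period. Hence
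\begin{equation}\label{four}
l=0\quad\Longrightarrow\quad\#J\le4,\ \text{ and }\ \#J=1\text{ if }\Pi=0 .
\end{equation}

{\it Step 1. The residues of any polynomial $F(x)$ have sum zero over $J$.} This is clear if $x$ is elliptic.

Let $x$ be rational in $e^{ct}$, with $\Pi=(2\pi i/c)\mathbb Z$ and with limits $x'$ and $x''$. The sum of the residues is $\pm(F(x')-F(x''))/c$. Taking $F$ of weight two gives $\gamma'=\gamma''$ and $m'=\pm m''$. The number $c$ is real or imaginary, so $x',x''$ are real or conjugate. In both cases $\gamma'$ is real. If $m'=-m''$, then $l=0$. Since $\omega'$ is parallel to $\gamma'$ and $(\I\gamma',\gamma')>0$, this forces $m'=0$. So $x'=x''$ in any case.

Let $x$ be rational in $t$, with limit $x'$. Its poles are not real, so $\#J\ge2$, and $l\ne0$ by (\ref{four}). Thus $m'\ne0$. The expansions of $\gamma$ and $m\otimes m$ at infinity have no term in $1/t$. Hence $x=x'+O(t^{-2})$, and $F(x)$ has no residue at infinity.

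{\it Step 2. The case $l\ne0$.} The residue of $\gamma_2\gamma_3$ at a pole is $l\rho$, where $\rho=d(\gamma_2\gamma_3)(v)$ depends only on the balance. By Step 1, $\sum_J\rho=0$. Adding all conjugates of this relation and using Lemma \ref{galois}, we find that the sum of $\rho$ over {\it all} balances vanishes. So this sum vanishes identically as a meromorphic function on $\mathcal U$.

We compute $\rho$ on $\beta_\pm$ for $r=e_1$. Let $\mu_1,\mu_3,g$ be the components of $v$ along $m_1,m_3,\gamma_2$. Then
\begin{gather*}
2\mu_1=(a_3-a_2)m_2^0\mu_3,\qquad 2\mu_3=(a_2-a_1)m^0_2\mu_1-g,\\
2I_2\mu_1+m_2^0(g-\mu_3)=1,\qquad \rho=-m_2^0g .
\end{gather*}
Put $p=a_1/a_2$ and $q=a_3/a_2$. Since $(m_2^0)^2=-4I_2^2$, both branches give
$$
\rho=-2\,\frac{(p-1)(q-1)-1}{(2p-1)(q-1)-3}\,.
$$
This has a pole at the reference body, where $p=3/2$ and $q=5/2$. On the other branches $\sigma\ne6$ there, so $3$ is a simple eigenvalue of $K$ and $\rho$ is holomorphic. Hence the sum is not identically zero, a contradiction.

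{\it Step 3. The case $l=0$.} By Step 1 and (\ref{four}), $\sum_J\omega^0=0$ and $\#J\le4$. By Lemma \ref{galois} we may assume that $\beta_+\in J$ and that this relation holds on all of $\mathcal U$.

Take $r=e_1$ and look at the second components. They equal $\pm2i$ on $\beta_\pm$, and $0$ on the balances of the third kind. On those of the first kind they equal, up to sign, one nonconstant function of $\A$, by (\ref{beta2}). Therefore $\beta_-\in J$.

By Lemma \ref{galois}(i), $J\ne\{\beta_+,\beta_-\}$. Now take a body in $\mathcal U$ with $r_2=0$ and $r_1r_3\ne0$. The contributions of $\beta_\pm$ cancel. So $J$ contains exactly two further balances, and their vectors $\omega^0$ are opposite. By Lemma \ref{galois}(i) these vectors are $\pm2ie_2$. The two balances are then $\beta_\pm$ again, which is a contradiction.
\end{proof}

\end{document}
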